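\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\H{{\cal H}}
\def\cU{{\cal U}}
\def\d{\delta}
\def\e{\varepsilon}
\def\g{\gamma}
\def\O{\Omega}
\def\pa{\partial}
\def\bs{\setminus}
\def\spt{\operatorname{spt}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\begin{document}

\centerline{\Large\textbf{A short proof of sliding stability and uniqueness for $Y\times Y$}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\large\textbf{Abstract.}}
X.~Liang proved that the 2-dimensional minimal cone $Y\times Y$ is sliding stable and unique, both in the Almgren sense and in the $\Z_2$-topological sense. We give a short proof of these results. Every competitor of finite measure carries nine rectifiable chains modulo 2, whose projections bound its measure from below. Stability follows by computing the total area of these projections with Green's formula. Uniqueness follows by projecting the same chains in other ways. No regularity theory for minimal sets is used, and the minimality of $Y\times Y$ is obtained along the way.

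\section{Introduction}

Let $Y\subset\R^2$ be the union of three rays from the origin that meet at $120^\circ$. The purpose of this article is to give a simpler proof of the following theorem of Liang \cite[Theorems 6.7 and 7.4]{source}. The terms are explained in Definitions \ref{stable} and \ref{unique}.

\begin{thm}\label{main}
Let $n\ge4$. The cone $Y\times Y\subset\R^4\subset\R^n$ is

$1^\circ$ Almgren sliding stable and $\Z_2$-topological sliding stable;

$2^\circ$ Almgren unique and $\Z_2$-topological unique.
\end{thm}

The theorem belongs to the study of singularities of Almgren's minimal sets \cite{Al76}. Blow-up limits of such sets are minimal cones \cite{DJT}. The 2-dimensional ones are classified in $\R^3$ \cite{Ta}, but in higher codimension only examples are known. One of them is $Y\times Y$. Its minimality was proved in \cite{YXY} by combining homology modulo 2 with the paired calibrations of Brakke \cite{Br91} and Lawlor--Morgan \cite{LM94}. Huang, Liang and Zhang \cite{HLZ} have recently extended the Almgren minimality to all products of two simplex-skeleton cones.

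Further examples come from almost orthogonal unions, which are minimal when the cones involved are sliding stable and unique \cite{2T}. These two properties were checked for the cones of $\R^3$ in \cite{stablePYT,uniquePYT}, and for $Y\times Y$ in \cite{source}. The proof in \cite{source} has three long parts, and we replace each of them.

1) In \cite{source}, competitors are deformed into simplicial sets with almost the same measure and with a controlled boundary. We need no sharp approximation. A crude mass bound and the compactness theorem give chains inside the competitor itself. This also covers Hausdorff limits of deformations, so that no separate passage from the topological to the Almgren statements is needed.

2) The resulting lower bound depends on the sliding boundary. In \cite{source} this boundary is flattened in three stages, and the areas are followed through each stage. We compute the bound at once, by Green's formula and the linear identity \eqref{sum}.

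3) Uniqueness is deduced in \cite{source} from David's regularity theorems and an analysis of the possible singular points. We use only the fact that two planar chains with the same boundary are equal.

\begin{rem}
$1^\circ$ Several ideas below are borrowed. The nine chains and their nine projections come from \cite{YXY}, as does the inequality in Lemma \ref{point}. Our proof of that inequality rests on a quadratic identity, as does the pointwise estimate of \cite{HLZ}, where currents modulo 2 are also used. Lemma \ref{dual} is a version of \cite[Proposition 5.1]{source} for arbitrary closed sets. The cancellation in Step 2 of Proposition \ref{indep} is the idea of \cite[Proposition 6.6]{source}. The use of intersection numbers with a translated grid in Proposition \ref{exist} follows White \cite{Wh}.

$2^\circ$ As in \cite{source}, the sliding boundary is assumed to be a Lipschitz graph away from the vertices. We allow any Lipschitz constant $L\le1$, but we do not settle the question, left open there, of whether this assumption can be dropped.
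\end{rem}

The article is organized as follows. Sections 2 and 3 contain the definitions and the classical facts that we use. Section 4 replaces a competitor by nine chains, and Section 5 estimates its measure by their projections. Stability is proved in Section 6 and uniqueness in Section 7.

\section{Definitions and preliminaries}

\noindent\textbf{Some useful notation}

Throughout, $n\ge4$, homology has coefficients in $\Z_2$, and the indices $i,j,k,l$ are taken modulo 3.

$B(E,\e)$ and $\bar B(E,\e)$ are the open and closed $\e$-neighborhoods of a set or point $E$.

$|\O|$ is the Lebesgue measure of $\O\subset\R^2$.

A closed set $E$ is \emph{reduced} if it is the support of the restriction of $\H^2$ to $E$.

$Z$ denotes the cone $Y\times Y\times\{0\}\subset\R^2\times\R^2\times\R^{n-4}$.

\subsection{Competitors}

\begin{defn}
Let $U\subset\R^n$ be open. A \emph{deformation of $Z$ in $U$} is a set $(Z\bs U)\cup f(Z\cap U)$, where $f:U\to U$ is Lipschitz and is joined to the identity by a homotopy that takes place in a compact subset of $U$.
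\end{defn}

\begin{defn}\label{top}
A closed set $E\subset\R^n$ is a \emph{$\Z_2$-topological competitor} of $Z$ in the open set $U$ if there is a bounded open convex set $B$, with $\bar B\subset U$, such that

1) $E\bs B=Z\bs B$;

2) every topological $(n-3)$-sphere in $U\bs(B\cup Z)$ that is nonzero in $H_{n-3}(U\bs Z)$ is nonzero in $H_{n-3}(U\bs E)$.

We say that $E$ is \emph{localized} in any set that contains $B$.
\end{defn}

\subsection{Chains modulo 2}

A \emph{$d$-chain} is a rectifiable $d$-dimensional flat chain modulo 2 with compact support. We identify it with a bounded measurable $d$-rectifiable set of finite $\H^d$ measure, defined up to null sets. Addition is symmetric difference. We use the following standard facts; see \cite{Fl} or \cite[4.2.26]{Fe}.

\medskip

\textbf{Push-forward.} If $f$ is Lipschitz, then $f_\#T$ is the set of points with an odd number of preimages in $T$, and $\pa f_\#T=f_\#\pa T$. If $T$ is a 2-chain and $f$ has values in $\R^2$, the area formula gives
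\begin{equation}\label{area}
|f_\#T|\le\int_TJf\,d\H^2,
\end{equation}
where $Jf$ is the tangential Jacobian.

\textbf{Constancy.} If $\O$ is a 2-chain in $\R^2$, then $1_\O$ is almost everywhere constant on each connected open set that misses $\spt\pa\O$. In particular $\O$ is determined by $\pa\O$.

\textbf{Compactness.} A sequence of 2-chains $T^m$, supported in a fixed compact set and with $\H^2(T^m)+\H^1(\pa T^m)$ bounded, has a subsequence that converges in the flat norm to a 2-chain whose boundary is a 1-chain. Flat limits commute with sums, boundaries and linear push-forwards, and preserve the property of being supported in a given compact set. For 2-chains in $\R^2$, flat convergence is $L^1$ convergence.

\medskip

We also use the inequality \cite[2.10.11]{Fe}
\begin{equation}\label{eil}
\int_{\R^2}\#\big(F\cap\pi^{-1}(y)\big)\,dy\le\H^2(F),
\end{equation}
valid for every compact $F\subset\R^n$ and every orthogonal projection $\pi:\R^n\to\R^2$. Finally we use Alexander duality in the following form: a 1-cycle that does not bound in a compact polyhedron $N\subset\R^n$ has odd linking number with some polyhedral $(n-2)$-cycle of $\R^n\bs N$.

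\section{The associated convex domain and stabilities}

\subsection{Coordinates and the domain $\cU$}

Let $a_1,a_2,a_3$ and $b_1,b_2,b_3$ be the unit vectors along the rays of the two factors of $Z$. Let $P_{kl}$ be the plane spanned by $a_k$ and $b_l$. Define the linear forms
\[
s_k(x)=\langle x,a_k\rangle,\quad t_l(x)=\langle x,b_l\rangle,\quad
u_i=\tfrac23(s_{i+1}-s_{i-1}),\quad v_j=\tfrac23(t_{j+1}-t_{j-1}),
\]
and the nine maps $q_{ij}=(u_i,v_j):\R^n\to\R^2$. Each $q_{ij}$ is $2/\sqrt3$ times an orthogonal projection, and it vanishes on $P_{ij}$. If $x'$ is the component of $x$ in $\R^4$, then
\begin{equation}\label{quad}
\sum_iu_i=\sum_jv_j=0,\qquad \sum_iu_i(x)^2+\sum_jv_j(x)^2=2|x'|^2.
\end{equation}
Set $e_{ik}=\pm1$ for $k=i\pm1$, and $e_{ii}=0$. Since $\sum s_k=\sum t_l=0$, we have for $k\ne i$ and $l\ne j$
\begin{equation}\label{q}
q_{ij}=(e_{ik}s_k,\,e_{jl}t_l)-\tfrac12q_{kl},\qquad
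\big|\tfrac12q_{kl}(x)\big|\le\tfrac1{\sqrt3}\,d(x,P_{kl}).
\end{equation}
In particular
\begin{equation}\label{sum}
\sum_ie_{ik}u_i=u_{k-1}-u_{k+1}=2s_k,\qquad\sum_je_{jl}v_j=2t_l.
\end{equation}

Fix $0<\eta<1/10$. Set $r=1-\eta$ and $\rho=1-\sqrt\eta$ and, with the notation of \cite{source},
\[
R_1=\sqrt{1-r^2},\qquad R_3=\sqrt{r^2-\rho^2}.
\]
Then $R_3<\rho$, because $r/\rho=1+\sqrt\eta<\sqrt2$. Consider the truncated disk
\[
D=\{(u,v):u^2+v^2\le r^2,\ |u|\le\rho,\ |v|\le\rho\}.
\]
Its boundary consists of four arcs and four segments. On $\pa D$, the inequality $|v|\le R_3$ implies $|u|=\rho$, and symmetrically.

The convex domain $\cU$ associated to $Z$ is the set of $x\in B(0,1)$ such that $s_k(x),t_l(x)<\rho$ for all $k,l$, and $\langle x,y\rangle<r$ for all unit vectors $y\in Z$. Put $s=\max_ks_k\ge0$ and $t=\max_lt_l\ge0$. Then
\begin{equation}\label{U}
\cU=\{x:|x|<1,\ (s,t)\in D^\circ\},\qquad |x|^2=s^2+t^2+d(x,Z)^2.
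\end{equation}
The set $Z\cap\bar\cU$ is the union of the nine pieces
\[
H_{kl}=\{\alpha a_k+\beta b_l:\ \alpha,\beta\ge0,\ (\alpha,\beta)\in D\},
\]
so that
\begin{equation}\label{HZ}
4\H^2(Z\cap\bar\cU)=9|D|.
\end{equation}
The arc $\ell_{kl}=H_{kl}\cap\pa\cU$ runs from $\rho a_k$ to $\rho b_l$. For $0<\nu\le R_3$, let $\ell^\nu_{kl}$ be the subarc where $s_k,t_l\ge\nu$. Finally set
\[
Z_{ij}=\bigcup_{k\ne i,\,l\ne j}H_{kl},\qquad z_{ij}=\pa Z_{ij}=\bigcup_{k\ne i,\,l\ne j}\ell_{kl}.
\]
By \eqref{q}, $q_{ij}$ maps the four pieces of $Z_{ij}$ isometrically onto the four quarters of $D$. It maps the loop $z_{ij}$ homeomorphically onto $\pa D$.

\subsection{Sliding competitors}

Let $0<\d<R_1$, $0<\nu<R_3$ and $L>0$. A \emph{$\d$-sliding map} is a Lipschitz map $\varphi:\bar\cU\to\bar\cU$ that is joined to the identity by a homotopy of maps of $\bar\cU$ which send $\pa\cU$ to $\pa\cU$ and move the points of $Z\cap\pa\cU$ by less than $\d$.

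An \emph{$(\eta,\d,\nu,L)$-sliding boundary} is the image $G$ of $Z\cap\pa\cU$ under a $\d$-sliding map, subject to the following condition. For all $k,l$, the set
\[
G\cap\{y+w:\ y\in\ell^\nu_{kl},\ w\in P_{kl}^\perp,\ |w|<R_1\}
\]
is the graph of an $L$-Lipschitz map $\ell^\nu_{kl}\to P_{kl}^\perp$.

\begin{defn}[cf.\ \cite{source}, Definitions 3.6--3.8]\label{stable}
Let $F\subset\bar\cU$ be a compact set such that $F\cap\pa\cU$ is an $(\eta,\d,\nu,L)$-sliding boundary.

$1^\circ$ $F$ is an \emph{Almgren sliding competitor} if it is a Hausdorff limit of sets $\varphi_m(Z\cap\bar\cU)$, where the $\varphi_m$ are $\d$-sliding maps.

$2^\circ$ $F$ is a \emph{$\Z_2$-topological sliding competitor} if $F=\varphi(E\cap\bar\cU)$, where $\varphi$ is a $\d$-sliding map and $E$ is a $\Z_2$-topological competitor of $Z$ localized in $\cU$.

$3^\circ$ $Z$ is \emph{$(\eta,\d,\nu,L)$-sliding stable}, in the Almgren or the $\Z_2$-topological sense, if $\H^2(F)\ge\H^2(Z\cap\bar\cU)$ for all competitors of the corresponding kind. It is \emph{sliding stable} if this holds for some choice of the parameters.
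\end{defn}

\section{Simplification for competitors}

Apart from their boundaries, we shall need only one property of competitors.

\begin{defn}
Let $\d\ge0$. A compact set $F\subset\bar\cU$ is \emph{$\d$-spanning} if for every $\e>0$ there is a continuous map
\[
\varphi:Z\cap\pa\cU\to\pa\cU\cap B(F,\e),\qquad|\varphi(x)-x|\le\d,
\]
such that the nine loops $\varphi|_{z_{ij}}$ are zero in $H_1(B(F,\e))$.
\end{defn}

\begin{lem}\label{dual}
If $E$ is a $\Z_2$-topological competitor of $Z$ localized in $\cU$, then $E\cap\bar\cU$ is $0$-spanning.
\end{lem}

\begin{proof}
Let $U$ and $B\subset\cU$ be as in Definition \ref{top}. Suppose that some $z_{ij}$ does not bound in a compact polyhedral neighborhood $N$ of $E\cap\bar\cU$. By Alexander duality there is an $(n-2)$-cycle $\Sigma$ in $\R^n\bs N$, in general position, that meets $Z_{ij}$ an odd number of times. The intersection points lie in $B$, because $Z_{ij}\bs B\subset N$.

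Choose a compact convex polytope $B'\subset U$ that contains $\bar B$ in its interior and is so close to $\bar B$ that $E\cap B'\subset N$. The chain $\Sigma'=\Sigma\cap B'$ misses $E$. Hence the cycle $c=\pa\Sigma'$ lies in $\pa B'\bs Z$ and bounds in $U\bs E$. On the other hand, $\Sigma'$ meets the infinite cone over $z_{ij}$ an odd number of times. This cone is a properly embedded plane, so every $(n-2)$-cycle meets it an even number of times. Therefore $c$ does not bound in $U\bs Z$.

It remains to replace $c$ by a sphere. Let $W\subset U\bs\bar B$ be a thin open shell around $\pa B'$. Since $H_{n-3}(W)=0$, the cycle $c$ bounds a chain in $W$, which we take transverse to $Z$. Removing small disks around its intersections with $Z$, we see that $c$ is homologous in $W\bs Z$ to a sum of small disjoint spheres. As $W\bs Z$ is connected, these can be joined by thin tubes into one sphere in the same class. Since $W\bs Z=W\bs E$, this sphere contradicts 2) of Definition \ref{top}.
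\end{proof}

\begin{rem}
When $U=\R^n$, the lemma still holds if 2) is imposed only on round spheres, as in \cite{stablePYT}. Indeed we may then take $B=\cU$. Let $c_{kl}\in H_{n-3}(\R^n\bs(\bar\cU\cup Z))$ be the class of a small sphere around the face of $Z$ spanned by $a_k,b_l$. The rows and columns of $(c_{kl})$ add up to zero. So any nonzero sum of these classes is either some $c_{kl}$, or some $c_{kl}+c_{k'l'}$ with $k\ne k'$ and $l\ne l'$. The latter is the class of a large round sphere in the affine space $\{s_k+t_{l'}=s_{k'}+t_l=2\}$, which misses $\bar\cU$ and meets $Z$ in exactly two points.
\end{rem}

\begin{lem}\label{span}
Sliding competitors of both kinds are $\d$-spanning.
\end{lem}

\begin{proof}
In the Almgren case take $\varphi=\varphi_m$ with $m$ large. The loop $\varphi_m|_{z_{ij}}$ bounds the singular disk $\varphi_m|_{Z_{ij}}$, which lies in $B(F,\e)$. In the topological case extend $\varphi$ continuously to $\R^n$. By Lemma \ref{dual}, $z_{ij}$ bounds in the neighborhood $\varphi^{-1}(B(F,\e))$ of $E\cap\bar\cU$. Now apply $\varphi$.
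\end{proof}

\begin{defn}
An \emph{array} is a family of nine 2-chains $T_{ij}$, whose boundaries are 1-chains, such that
\[
\sum_iT_{ij}=0\ \text{ for all }j,\qquad\sum_jT_{ij}=0\ \text{ for all }i.
\]
Its \emph{shadows} are the sets $\O_{ij}=(q_{ij})_\#T_{ij}\subset\R^2$. The array is \emph{attached} to a family of compact sets $K_{ij}$ if, for all $i,j$, we have $\spt\pa T_{ij}\subset K_{ij}$ and $\O_{ij}$ contains almost all of a neighborhood of $0$.
\end{defn}

\begin{pro}\label{exist}
Let $F$ be $\d$-spanning, with $\d\le\rho/2$ and $\H^2(F)<\infty$. Suppose that $G=F\cap\pa\cU$ is covered by finitely many rectifiable curves. Then there is an array supported in $F$ and attached to the sets $K_{ij}=G\cap\bar B(z_{ij},\d)$.
\end{pro}

\begin{proof}
Let $h>0$ be small. Below, $C$ denotes constants independent of $h$. Consider the cubical grid with vertices $w+h\Z^n$. Its $(n-2)$-skeleton is the union of the sets $\pi^{-1}(\pi w+h\Z^2)$, where $\pi$ runs over the coordinate projections onto $\R^2$. By \eqref{eil}, the mean over $w\in[0,h]^n$ of the number of points of $F$ on this skeleton is at most $Ch^{-2}$. So we can fix $w$ such that at most $Ch^{-2}$ closed $(n-2)$-faces meet $F$. By compactness, choose $\e<h$ such that $B(F,\e)$ meets no other $(n-2)$-face, and
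\[
B(F,\e)\cap\pa\cU\cap\bar B(z_{ij},\d)\subset B(K_{ij},h)\quad\text{for all }i,j.
\]

Take the map $\varphi$ given for this $\e$, and approximate it uniformly by a polygonal map $\psi$ in general position with respect to the grid. The loops $\psi|_{z_{ij}}$ lie in $B(K_{ij},h)$, and they bound polyhedral chains $S_{ij}$ in $B(F,\e)$, also in general position. The rows and columns of $(z_{ij})$ add up to zero. We may therefore choose $S_{ij}$ for $i,j\in\{1,2\}$, and define the other five so that the rows and columns of $(S_{ij})$ add up to zero.

For a face $\tau$ of the grid, let $\tau^*$ be the dual face, whose vertices are the centers of the cubes containing $\tau$. Counting modulo 2, define an array by
\[
T^h_{ij}=\sum_{\dim\tau=n-2}\#(S_{ij}\cap\tau)\,\tau^*.
\]
It is supported in $B(F,Ch)$, and $\H^2(T^h_{ij})\le C$ by the choice of $w$ and $\e$. For each $(n-1)$-face $\sigma$, the 1-chain $S_{ij}\cap\sigma$ has an even number of endpoints. Hence
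\[
\pa T^h_{ij}=\sum_{\dim\sigma=n-1}\#(\pa S_{ij}\cap\sigma)\,\sigma^*.
\]
This is the chain of the polygon through the centers of the cubes successively visited by $\psi|_{z_{ij}}$. It lies in $B(K_{ij},Ch)$. Since $G$ can be covered by $C/h$ balls of radius $h$, this neighborhood contains at most $C/h$ dual edges, so $\H^1(\pa T^h_{ij})\le C$.

The polygon can be parametrized by $z_{ij}$ so that no point moves by more than $\d+Ch$. The map $q_{ij}$ is $2/\sqrt3$-Lipschitz, $\d\le\rho/2$, and $D\supset B(0,\rho)$. So for small $h$ the image of the polygon under $q_{ij}$ winds once around every point of $B(0,\rho/4)$, and the shadow of $T_{ij}^h$ contains this disk. The compactness theorem now gives the required array as a limit along a sequence $h\to0$.
\end{proof}

\section{Decomposition of a competitor, and estimate by projections}

Call a set $I$ of pairs $(i,j)$ \emph{even} if it has $0$ or $2$ elements in each row and each column. An example is $I_{kl}=\{(i,j):i\ne k,\ j\ne l\}$.

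\begin{lem}\label{point}
For every even set $I$ and every 2-dimensional subspace $\Pi\subset\R^n$,
\[
\sum_{(i,j)\in I}J(q_{ij}|_\Pi)\le4.
\]
If equality holds, then $I=I_{kl}$ and $\Pi=P_{kl}$ for some $k,l$.
\end{lem}

\begin{proof}
Let $\nabla$ be the gradient along $\Pi$. Then
\[
\sum_I|\nabla u_i\wedge\nabla v_j|\le\frac12\sum_I\big(|\nabla u_i|^2+|\nabla v_j|^2\big)\le\sum_i|\nabla u_i|^2+\sum_j|\nabla v_j|^2\le4.
\]
The last inequality is \eqref{quad}, summed over an orthonormal basis of $\Pi$.

Suppose that equality holds. Then $\Pi\subset\R^4$; the gradients that belong to empty rows or columns vanish; and for $(i,j)\in I$ the vectors $\nabla u_i$ and $\nabla v_j$ are orthogonal and of equal length. If no row is empty, any two rows share a column, so the three $\nabla u_i$ agree up to sign. Their sum is zero, so they vanish. Then all the Jacobians vanish, which is absurd. Thus $I$ has exactly four elements, and $I=I_{kl}$ for some $k,l$. Finally $\Pi\subset\R^4\cap\{u_k=v_l=0\}=P_{kl}$.
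\end{proof}

\begin{pro}\label{cal}
Let $(T_{ij})$ be an array supported in a compact set $F$ of finite measure. Then
\[
\sum_{i,j}|\O_{ij}|\le4\H^2(F).
\]
If equality holds, then up to a null set $F$ is the disjoint union of nine rectifiable sets $F_{kl}$, such that $F_{kl}$ has tangent plane $P_{kl}$ almost everywhere and $T_{ij}=\sum_{k\ne i,\,l\ne j}F_{kl}$.
\end{pro}

\begin{proof}
Let $M\subset F$ be the union of the rectifiable sets $T_{ij}$. For almost every $x\in M$, the set $I(x)=\{(i,j):x\in T_{ij}\}$ is even, and the $T_{ij}$ that contain $x$ have the same tangent plane as $M$. By \eqref{area} and Lemma \ref{point},
\[
\sum_{i,j}|\O_{ij}|\le\int_M\sum_{I(x)}Jq_{ij}\,d\H^2\le4\H^2(M)\le4\H^2(F).
\]
In case of equality take $F_{kl}=\{x\in M:I(x)=I_{kl}\}$.
\end{proof}

\section{Stability for $Y\times Y$}

In this section we assume that
\begin{equation}\label{param}
0<\eta<\tfrac1{10},\qquad0<\d<R_1,\qquad0<\nu\le R_3-5\d,\qquad0<L\le1.
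\end{equation}
This range contains the one in \cite[Theorem 6.1]{source}. We fix an $(\eta,\d,\nu,L)$-sliding boundary $G$, and prove the following.

\begin{thm}\label{bdry}
Every array attached to the sets $G\cap\bar B(z_{ij},\d)$ satisfies $\sum_{i,j}|\O_{ij}|=9|D|$.
\end{thm}

We shall compute the sum for one simple array, and then show that it does not depend on the array. Set $\mu=\nu+\d$, so that $\d<\mu\le R_3-4\d$, and define the tubes
\[
N_{kl}=\{x:\ (s_k,t_l)\in\pa D,\ \ s_k,t_l\ge-\d,\ \ d(x,P_{kl})\le\d\}.
\]

\begin{lem}\label{tube}
$\pa\cU\cap\bar B(\ell_{kl},\d)\subset N_{kl}$.
\end{lem}

\begin{proof}
Let $x\in\pa\cU\cap\bar B(\ell_{kl},\d)$. Then $d(x,P_{kl})\le\d$ and $s_k,t_l\ge-\d$, while $s_i,t_j\le\d$ for $i\ne k$ and $j\ne l$. By \eqref{U}, $|x|^2\le r^2+\d^2<1$, and so $(s,t)\in\pa D$. If $(s,t)=(s_k,t_l)$ we are done. Otherwise, say $t_l<t$. Then $t\le\d<R_3$, so $s=\rho$, and hence $s_k=\rho$. As $|t_l|\le\d$, we again have $(s_k,t_l)\in\pa D$.
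\end{proof}

Let $g$ be the map whose graph is $G$ over $\ell^\mu_{kl}$. A point of this graph has $s_k,t_l>\d$, so $\ell_{kl}$ is the only one of the nine arcs within distance $\d$ of it. Hence $|g|\le\d$. Extend $g$ affinely to the two remaining segments of $\ell_{kl}$, which have length $\mu$, so that it vanishes at the endpoints of $\ell_{kl}$. The extension is 1-Lipschitz with respect to arclength, and
\begin{equation}\label{taper}
|g|\le\min(\d,s_k,t_l)\quad\text{on }\ell_{kl}.
\end{equation}
Let $\g_{kl}$ be its graph, oriented from $\rho a_k$ to $\rho b_l$. For $i\ne k$ and $j\ne l$,
\begin{equation}\label{mono}
e_{jl}v_j-e_{ik}u_i\ \text{ is strictly increasing along }\g_{kl}.
\end{equation}
Indeed, by \eqref{q} this function equals $t_l-s_k+\frac12(\pm u_k\pm v_l)(g)$. With respect to arclength on $\ell_{kl}$, the derivative of $t_l-s_k$ is at least $1$, and that of the last term is at most $\sqrt{2/3}$ in absolute value.

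Now define the compact sets
\[
G_{kl}=\g_{kl}\cup\{x\in N_{kl}:\min(s_k,t_l)\le\mu\}\subset N_{kl},\qquad K_{ij}=\bigcup_{k\ne i,\,l\ne j}G_{kl}.
\]
By Lemma \ref{tube} and the graph condition, $G\cap\bar B(z_{ij},\d)\subset K_{ij}$. So Theorem \ref{bdry} follows from the next two propositions.

\begin{pro}\label{model}
There is an array attached to $(K_{ij})$ with $\sum_{i,j}|\O_{ij}|=9|D|$.
\end{pro}

\begin{proof}
Let $C_{kl}$ be the cone chain over $\g_{kl}$ with vertex $0$, and set $T_{ij}=\sum_{k\ne i,\,l\ne j}C_{kl}$. This is an array, and $\pa T_{ij}=\sum_{k\ne i,\,l\ne j}\g_{kl}$.

By \eqref{mono}, $q_{ij}$ is injective on each of these four arcs. By \eqref{q} and \eqref{taper}, the image of $\g_{kl}$ joins $(e_{ik}\rho,0)$ to $(0,e_{jl}\rho)$ through the open quadrant with signs $(e_{ik},e_{jl})$. The four images thus form a Jordan curve around $0$, and $\O_{ij}$ is its interior. The image of $\g_{kl}$ runs counterclockwise exactly when $e_{ik}e_{jl}=1$. Green's formula and \eqref{sum} give
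\[
\sum_{i,j}|\O_{ij}|=\sum_{i,j,k,l}e_{ik}e_{jl}\int_{\g_{kl}}u_i\,dv_j=4\sum_{k,l}\int_{\g_{kl}}s_k\,dt_l.
\]
Since $g$ is orthogonal to $P_{kl}$, each integral on the right is unchanged when $\g_{kl}$ is replaced by $\ell_{kl}$. It therefore equals $|D|/4$.
\end{proof}

\begin{pro}\label{indep}
The sum $\sum_{i,j}|\O_{ij}|$ is the same for all arrays attached to $(K_{ij})$.
\end{pro}

\begin{proof}
By constancy, we may take $1_{\O_{ij}}$ to be locally constant outside the compact set $q_{ij}(K_{ij})$. By \eqref{q}, this set lies in $A=B(\pa D,\d)$. Consider the rectangle
\[
X=\{(u,v):|u-\rho|<\d,\ |v|<R_3-\d\}\subset A,
\]
and its image $X'$ under the exchange of $u$ and $v$. The four rectangles $\pm X,\pm X'$ are disjoint. We compute the contributions of three regions.

\medskip

\textbf{Step 1: outside $A$.} The set $D\bs A$ is convex and contains $0$, and the complement of $D\cup A$ is connected and unbounded. Hence $\O_{ij}\bs A=D\bs A$.

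\medskip

\textbf{Step 2: in the rectangles.} Fix $j$, and let $\Gamma_k$ be the part of $\bigcup_{l\ne j}G_{kl}$ in the slab $\{|v_j|<R_3-\d\}$. By \eqref{q}, a point of $G_{kl}$ in this slab has $|t_l|<R_3$, and so $s_k=\rho$. Thus, by \eqref{q} and \eqref{sum},
\begin{equation}\label{flat}
|u_k|<2\d,\quad|u_{k-1}-\rho|<\d,\quad u_{k+1}=u_{k-1}-2\rho\qquad\text{on }\Gamma_k.
\end{equation}
As $\rho>5\d$, the three sets $\Gamma_k$ are disjoint. Hence $\pa T_{k-1,j}+\pa T_{k+1,j}=\pa T_{kj}$ misses $\Gamma_k$. In other words, $\pa T_{k-1,j}$ and $\pa T_{k+1,j}$ have the same part $\beta$ in $\Gamma_k$.

By \eqref{flat}, the part of $\pa\O_{k-1,j}$ in $X$ is $(q_{k-1,j})_\#\beta$. Likewise the part of $\pa\O_{k+1,j}$ in $-X=X-(2\rho,0)$ is $(q_{k+1,j})_\#\beta$, which is the translate of $(q_{k-1,j})_\#\beta$ by $(-2\rho,0)$. By constancy,
\[
1_{\O_{k-1,j}}(u,v)+1_{\O_{k+1,j}}(u-2\rho,v)
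\]
is almost everywhere constant modulo 2 on $X$. Near the point $(\rho-\d,0)$ it equals $1+0$, by Step 1. Therefore
\[
|\O_{k-1,j}\cap X|+|\O_{k+1,j}\cap(-X)|=|X|.
\]
Summing over $k$ and $j$, we find that $X$ and $-X$ together contribute $9|X|$. By symmetry, so do $X'$ and $-X'$.

\medskip

\textbf{Step 3: in the rest of $A$.} Let $p\in A$ lie outside the four rectangles, and take $p_0\in\pa D$ with $|p-p_0|<\d$. Both coordinates of $p$ are at least $R_3-\d$ in absolute value: otherwise $p_0$ would lie on a flat side of $D$, and $p$ in a rectangle. Suppose that both are positive; the other quadrants are treated in the same way.

Let $\Lambda$ be the half-line that starts at $p_1=p-(2\d,2\d)$ and passes through $p$. The points of $B(p_1,\d)$ have positive coordinates, smaller than those of $p_0$. Hence $p_1\in D\bs A$.

Suppose that $x\in G_{kl}\subset K_{ij}$ and $q_{ij}(x)\in\Lambda$. Coordinates on $\Lambda$ are at least $R_3-3\d$, so \eqref{q} gives
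\[
e_{ik}s_k>R_3-4\d\ge\mu,\qquad e_{jl}t_l>\mu.
\]
Since $s_k,t_l\ge-\d$, both signs are positive. Thus $(k,l)=(i+1,j+1)$ and $x\in\g_{kl}$. As $v-u$ is constant on $\Lambda$, \eqref{mono} shows that there is at most one such $x$.

So unless $p$ lies on the null set $q_{ij}(\g_{i+1,j+1})$, a part of $\Lambda$ that avoids $q_{ij}(K_{ij})$ joins $p$ either to $p_1$ or to infinity. In the first case $p\in\O_{ij}$, and in the second $p\notin\O_{ij}$. Which case occurs depends only on $K_{ij}$.
\end{proof}

\begin{thm}
Under \eqref{param}, $Z$ is $(\eta,\d,\nu,L)$-sliding stable, both in the Almgren and in the $\Z_2$-topological sense.
\end{thm}

\begin{proof}
Let $F$ be a sliding competitor of either kind. We may assume that $\H^2(F)<\infty$. The set $G=F\cap\pa\cU$ is a Lipschitz image of nine arcs, and $\d<\rho/5$. By Lemma \ref{span} and Proposition \ref{exist}, $F$ supports an array to which Theorem \ref{bdry} applies. Proposition \ref{cal} and \eqref{HZ} give
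\[
4\H^2(F)\ge\sum_{i,j}|\O_{ij}|=9|D|=4\H^2(Z\cap\bar\cU).\qedhere
\]
\end{proof}

This proves $1^\circ$ of Theorem \ref{main}.

\section{Uniqueness for $Y\times Y$}

\begin{defn}[cf.\ \cite{source}, Definition 7.1]\label{unique}
The cone $Z$ is \emph{Almgren unique} (resp.\ \emph{$\Z_2$-topological unique}) if the following holds for every bounded domain $U\subset\R^n$. Whenever $E$ is a Hausdorff limit of deformations of $Z$ in $U$ (resp.\ a $\Z_2$-topological competitor of $Z$ in $U$), we have
\[
\H^2(E\cap\bar U)\ge\H^2(Z\cap\bar U),
\]
and if equality holds and $E$ is reduced, then $E=Z$.
\end{defn}

\begin{thm}
The cone $Z$ is Almgren unique and $\Z_2$-topological unique in $\R^n$, for every $n\ge4$.
\end{thm}

\begin{proof}
Fix any $\eta<1/10$. After a dilation we may assume that $\bar U\subset\cU$. Set $F=E\cap\bar\cU$, so that $F\cap\pa\cU=Z\cap\pa\cU$. The set $F$ is $0$-spanning. In the topological case this is Lemma \ref{dual}. In the Almgren case, the deformations fix $z_{ij}$ and map $Z_{ij}$ into arbitrarily small neighborhoods of $F$. Since $E=Z$ outside $\bar U$, it suffices to show that $\H^2(F)\ge\frac94|D|$, and that equality forces $F$ to agree with $Z\cap\bar\cU$ up to a null set. We may assume that $\H^2(F)<\infty$.

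Proposition \ref{exist} gives an array in $F$ attached to $(z_{ij})$. By constancy $\O_{ij}=D$, and Proposition \ref{cal} yields the inequality.

Assume now that $\H^2(F)=\frac94|D|$, and let $F_{kl}$ be the sets of Proposition \ref{cal}. The chain $\pa T_{ij}$ lies in $z_{ij}$, on which $q_{ij}$ is injective, and its image is $\pa D$. Hence $\pa T_{ij}=z_{ij}=\pa Z_{ij}$. By constancy, $f_\#T_{ij}=f_\#Z_{ij}$ for \emph{every} Lipschitz map $f:\R^n\to\R^2$. That is,
\begin{equation}\label{any}
\sum_{k\ne i,\,l\ne j}f_\#F_{kl}=\sum_{k\ne i,\,l\ne j}f_\#H_{kl}\qquad\text{for all }i,j.
\end{equation}
We make two choices of $f$, each of which leaves a single term on both sides.

\medskip

\textbf{Step 1: the sets $F_{kl}$ lie in disjoint sectors.} Fix $k,l$, and let $\{i,i',k\}=\{j,j',l\}=\{1,2,3\}$. Take $f=q_{i'j'}$ in \eqref{any}. Its Jacobian vanishes on $P_{i'l}$, $P_{kj'}$ and $P_{i'j'}$, and equals $1$ on $P_{kl}$. Hence
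\[
(q_{i'j'})_\#F_{kl}=q_{i'j'}(H_{kl}),
\]
which is a quarter of $D$. By \eqref{area}, the part of $F_{kl}$ that $q_{i'j'}$ sends into the corresponding open quadrant has measure at least $|D|/4$. But the nine sets $F_{kl}$ have total measure $\frac94|D|$. So each has measure exactly $|D|/4$, and that part is almost all of $F_{kl}$. Letting $i'$ and $j'$ vary, we find that almost all of $F_{kl}$ lies in
\begin{align*}
V_{kl}&=\{u_{k-1}>0>u_{k+1},\ v_{l-1}>0>v_{l+1}\}\\
&=\{s_k>\max(s_{k-1},s_{k+1}),\ t_l>\max(t_{l-1},t_{l+1})\}.
\end{align*}
These nine open sets are disjoint, and $V_{kl}$ also contains almost all of $H_{kl}$.

\medskip

\textbf{Step 2: the set $F_{kl}$ lies in $P_{kl}$.} Fix $k,l$, and write $d_{kl}=d(\cdot,P_{kl})$. For $\lambda\ge1$ set
\[
f=\big((s_k-\lambda d_{kl})^+,\ (t_l-\lambda d_{kl})^+\big).
\]
If both components of $f(x)$ are positive, then $x\in V_{kl}$ by \eqref{q}. So $f$ maps the complement of $V_{kl}$ into the coordinate axes, which form a null set. By Step 1 and \eqref{any}, with any $i\ne k$ and $j\ne l$, we get $f_\#F_{kl}=f_\#H_{kl}$. This set has area $|D|/4$.

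The function $d_{kl}$ is invariant under translations along $P_{kl}$, so its tangential gradient on $F_{kl}$ vanishes almost everywhere. Hence $Jf\le1$ on $F_{kl}$. Moreover $f=0$ at the points of $\bar\cU$ where $d_{kl}\ge1/\lambda$. By \eqref{area},
\[
\H^2\big(F_{kl}\cap\{d_{kl}<1/\lambda\}\big)\ge|D|/4=\H^2(F_{kl}).
\]
Letting $\lambda\to\infty$, we see that almost all of $F_{kl}$ lies in $P_{kl}\cap V_{kl}\subset Z$.

\medskip

Thus $\H^2(F\bs Z)=0$. Since $F$ and $Z\cap\bar\cU$ have the same measure, they agree up to a null set. So do $E$ and $Z$, and if $E$ is reduced then $E=Z$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
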